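\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,fullpage}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\Large\bf Sharp Ghost and Tachyon Bounds on the Randall-Sundrum\\[1mm]
Parameter Space to All Orders in the Higgs Vev}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Negative brane-localized kinetic terms (BLKTs) in the Randall-Sundrum model can place ghosts, tachyons or complex masses below the cutoff. Without electroweak breaking, we find the exact region free of such states for any cutoff, bulk masses and flavor structure. We then show that brane Yukawa couplings of any size never lower the mass of the lightest unphysical state. They can raise it, and so enlarge the allowed region. We obtain the enlarged region exactly for gauge bosons and for fermions whose negative BLKTs involve one chirality. For general fermions we obtain it at large cutoff, with an error uniform in the BLKTs. In that limit we give the largest factor by which the mass can rise in closed form, and construct flavor matrices that attain it.
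\end{abstract}

\section{Introduction}

The Randall-Sundrum (RS) model \cite{RS} with bulk matter \cite{bulk} gives a geometric account of both the weak scale and the fermion mass hierarchy. Its parameters include the bulk masses and the brane-localized kinetic terms (BLKTs) $\tau_0$ and $\tau_\pi$ on the UV and IR branes \cite{Georgi,Aguila,DHR,Carena}. For fermions these are matrices in flavor space. Negative BLKTs can produce unphysical Kaluza-Klein (KK) states, and a model is acceptable only if all such states lie above its cutoff.

Several cases are understood when no cutoff is imposed. In flat space a negative BLKT gives a ghost or a tachyon, and the tachyon mass scales inversely with the BLKT when the latter is small \cite{Aguila}. Tachyonic RS gravitons were studied in Ref.~\cite{Shtanov}, and Miao \cite{Miao} used spectral sum rules to show that scalar and graviton brane terms must be non-negative. The closest work to ours is that of Wojcik, Hewett and Rizzo \cite{WHR}. With $\epsilon$ the warp factor, $\eta$ the localization parameter and $X\equiv x_{max}$ the cutoff in KK units, they obtained for $|\eta|<1$
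\begin{equation}\label{old}
\tau_\pi\ge0,\qquad
\tau_0>\frac1{2\eta}\left[\left(\frac{\epsilon X}{2}\right)^{2\eta}\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}-1\right].
\end{equation}
Their analysis assumes $1\ll X\ll1/\epsilon$, is partly numerical, and sets aside negative $\tau_\pi$ of order $1/X$. It includes spontaneous symmetry breaking (SSB) as a perturbation, for one generation with universal BLKTs, and concludes that SSB opens no new region. Exact treatments of the brane-Higgs spectrum exist \cite{Casagrande,Barcelo}, but we know of none that determines the allowed BLKTs.

Here we remove these restrictions. Let $x_*$ be the modulus of the mass of the lightest unphysical state, so that a model is allowed when $x_*>X$. We first find the exact form of Eq.~(\ref{old}). We then turn on a brane mass matrix $M$ of arbitrary norm $\mu=v\|Y\|/(\sqrt2M_{KK})$. If $\tau_\pi$ has $\kappa\ge1$ negative eigenvalues, we prove that
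\begin{equation}\label{main}
x_*(0)\ \le\ x_*(M)\ \le\ B_\kappa(\mu)\,x_*(0)+C\,[1+x_*(0)]^{1-1/\kappa},
\end{equation}
where $C$ is independent of $\epsilon$ and of the BLKTs, and
\begin{equation}\label{B}
B_\kappa(\mu)=2^{\kappa-1}(1+\mu^2)\prod_{j=1}^{\lfloor\kappa/2\rfloor}
\sin^2\frac{(2j-1)\pi+2\arctan\mu}{2\kappa}.
\end{equation}
This coefficient is optimal for every $\kappa$ and $\mu$. The region that SSB opens has $|\tau_\pi|\sim1/X$, which is the size expected of an operator suppressed by the cutoff \cite{Aguila}.

Section~\ref{frame} sets up the mode equations. Section~\ref{analysis} gives the exact region without SSB and the first inequality in Eq.~(\ref{main}). Section~\ref{exact} gives the cases that are exactly solvable with SSB. Sections~\ref{complex} and~\ref{separate} reduce the general case to one matrix problem on each brane, and Sections~\ref{largest} and~\ref{onegen} analyze the IR problem. Section~\ref{summary} collects the results.

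\section{Randall-Sundrum Framework}\label{frame}

We use the metric $ds^2=e^{-2kr_c|\phi|}\eta_{\mu\nu}dx^\mu dx^\nu-r_c^2d\phi^2$ and set $\epsilon=e^{-\pi kr_c}$, assuming only that $\epsilon\le1/2$. The coordinate $z=\epsilon e^{kr_c|\phi|}$ runs from the UV brane at $z=\epsilon$ to the IR brane at $z=1$. Masses are written as $xM_{KK}$, with $M_{KK}=k\epsilon$.

Consider $n$ bulk fermions of equal charge. Those of type $Q$ have a $Z_2$-even left-handed component, and those of type $q$ have a $Z_2$-even right-handed component. The bulk masses form a real diagonal matrix $\nu$, and $\eta=-\nu-\frac12$. The BLKTs act on the even components and are arbitrary Hermitian matrices $\tau_{0,\pi}=\tau^Q_{0,\pi}\oplus\tau^q_{0,\pi}$. A Higgs field on the IR brane couples the even components through
\begin{equation}
M=\begin{pmatrix}0&\hat Y\\ \hat Y^\dagger&0\end{pmatrix},\qquad
\hat Y=\frac{vY}{\sqrt2M_{KK}},\qquad \mu=\|M\|.
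\end{equation}
Throughout, $\|\cdot\|$ is the operator norm for matrices and the $L^2(dz)$ norm for profiles. Inequalities between Hermitian matrices refer to their quadratic forms.

Collect the even profiles in $f(z)\in\mathbb C^n$ and the odd ones in $g(z)\in\mathbb C^n$. With $D=\partial_z-\nu/z$ and $\bar D=\partial_z+\nu/z$, a mode is a nonzero solution of
\begin{gather}
Df=-xg,\qquad \bar Dg=xf,\label{bulk}\\
g(\epsilon)=\epsilon x\tau_0f(\epsilon),\qquad g(1)=(M-x\tau_\pi)f(1).\label{bc}
\end{gather}
For one generation these are the equations of Ref.~\cite{WHR}, with $f=(C^{(Q)},C^{(q)})$ and $g=(S^{(Q)},-S^{(q)})$. Changing the signs of $f_q$ and $g_Q$ sends $x$ to $-x$.

Let $F(z,x),G(z,x)$ be the matrix solution of Eq.~(\ref{bulk}) with $F=1$ and $G=\epsilon x\tau_0$ at $z=\epsilon$. The masses are the zeros of the entire function
\begin{equation}
\Delta(x)=\det\left[G(1,x)+(x\tau_\pi-M)F(1,x)\right].
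\end{equation}
They are discrete, since Eq.~(\ref{wedge}) below implies $\Delta\not\equiv0$.

Define $\hat f=(\sqrt\epsilon f(\epsilon),f(1))$ and $T=\tau_0\oplus\tau_\pi$. The kinetic norm of a mode is proportional to
\begin{equation}
N=N_e[f]+\|g\|^2,\qquad N_e[f]=\|f\|^2+\hat f^\dagger T\hat f .
\end{equation}
It splits into $N_L=N_e[f_Q]+\|g_q\|^2$ and $N_R=N_e[f_q]+\|g_Q\|^2$. Equation~(\ref{bulk}) gives
\begin{equation}\label{flux}
(f^\dagger g)'=x|f|^2-\bar x|g|^2 .
\end{equation}
Integrating, using Eq.~(\ref{bc}), and taking imaginary and real parts, we find
\begin{equation}\label{ids}
N\Im x=0,\qquad (N-2\|g\|^2)\Re x=f(1)^\dagger Mf(1).
\end{equation}
Integrating the $Q$ and $q$ parts separately and subtracting the conjugate of the second from the first gives
\begin{equation}\label{LR}
xN_L=\bar xN_R .
\end{equation}

We call a mode \emph{unphysical} if $N\le0$. By Eq.~(\ref{ids}) this covers ghosts at every KK level, tachyons, and complex masses. Complex roots were discarded in Ref.~\cite{WHR} because their norm vanishes. We keep them, since they give solutions that grow exponentially in time, and a conjugate pair of them contains a ghost \cite{Miao}. We define $x_*(M)$ as the smallest $|x|$ of an unphysical mode, with $x_*=\infty$ if there is none.

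\section{Analysis}\label{analysis}

\subsection{Study of the Euclidean Boundary Kernel}

For $p>0$ consider the functional
\begin{equation}
E_p[f]=N_e[f]+p^{-2}\|Df\|^2 .
\end{equation}
At fixed $\hat f$ it is minimized by the solution of Eq.~(\ref{bulk}) with $x=ip$. Each component of that solution combines $\sqrt zI_{1+\eta}(pz)$ and $\sqrt zK_{1+\eta}(pz)$, which $D$ maps to $p\sqrt zI_\eta(pz)$ and $-p\sqrt zK_\eta(pz)$. The bulk part of the minimum is $p^{-2}[f^\dagger Df]_\epsilon^1$. Hence
\begin{equation}\label{K}
\min E_p=\hat f^\dagger\cK(p)\hat f,\qquad
\cK(p)=\begin{pmatrix}\tau_0+a(p)&-b(p)\\-b(p)&\tau_\pi+c(p)\end{pmatrix},
\end{equation}
where $a$, $b$ and $c$ are diagonal in flavor, with entries
\begin{align}
a&=\frac{I_{1+\eta}(p)K_\eta(\epsilon p)+K_{1+\eta}(p)I_\eta(\epsilon p)}{\epsilon p\,d},\qquad b=\frac1{\epsilon p^2d},\nonumber\\
c&=\frac{I_\eta(p)K_{1+\eta}(\epsilon p)+K_\eta(p)I_{1+\eta}(\epsilon p)}{p\,d},\label{abc}\\
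d&=I_{1+\eta}(p)K_{1+\eta}(\epsilon p)-K_{1+\eta}(p)I_{1+\eta}(\epsilon p)>0.\nonumber
\end{align}
Kernels of this kind appear in two-brane effective actions \cite{Barvinsky}. By its definition $\cK(p)$ is non-increasing in $p$. For a bulk solution with $x=ip$ we have $x(\cK-T)\hat f=(-g(\epsilon)/\sqrt\epsilon,\,g(1))$, so the two conditions (\ref{bc}) are the two rows of
\begin{equation}\label{tach}
ip\,\cK(p)\hat f=\big(0,\ Mf(1)\big).
\end{equation}

We now show that \emph{if $\cK(X)>0$, the model is allowed for every $M$.} A mode with $|x|\le X$ has $\|Df\|=|x|\|g\|\le X\|g\|$. It also has $\hat f\ne0$, because $f(\epsilon)=0$ would force the solution to vanish. Therefore
\begin{equation}\label{suff}
N\ \ge\ E_X[f]\ \ge\ \hat f^\dagger\cK(X)\hat f\ >\ 0 .
\end{equation}

\subsection{The Allowed Region Without SSB}\label{noSSB}

For $M=0$ the converse holds: \emph{the model is allowed if and only if $\cK(X)>0$.} We prove it in a form that will be reused. Let $U(p)\ge0$ be a continuous, non-increasing flavor matrix whose kernel does not depend on $p$. Suppose that $p^2U(p)$ is bounded below by a positive multiple of $U(1)$ for $p\le1$. Put $\cK_U=\cK+(0\oplus U)$, and suppose that the spectrum has two properties:
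\begin{itemize}
\item[(i)] the nonzero unphysical masses are exactly the $x=\pm ip$ with $\det\cK_U(p)=0$;
\item[(ii)] an unphysical zero mode exists exactly when $N_e[z^\nu u]\le0$ for some nonzero $u\in\ker U$.
\end{itemize}
Then
\begin{equation}\label{crit}
x_*>X\quad\Longleftrightarrow\quad\cK_U(X)>0 .
\end{equation}

If $\cK_U(X)>0$, monotonicity excludes the modes in (i) with $p\le X$. For $f=z^\nu u$ with $0\neq u\in\ker U$ we have $N_e[f]=E_X[f]\ge\hat f^\dagger\cK_U(X)\hat f>0$, which excludes (ii).

Conversely, let $x_*>X$. Then $\cK_U$ is nonsingular on $(0,X]$, so its signature is constant there. If it had a negative eigenvalue, there would be $p_j\to0$ and profiles with $|\hat f_j|=1$ such that
\[
E_{p_j}[f_j]+f_j(1)^\dagger U(p_j)f_j(1)<0 .
\]
The only term that can be negative is bounded by $\|T\|$. Thus $\|Df_j\|\to0$ and $U(1)f_j(1)\to0$. Since $f_j=z^\nu[f_j(1)-\int_z^1s^{-\nu}Df_j\,ds]$, a subsequence converges uniformly to $z^\nu u$, with $0\ne u\in\ker U$ and $N_e[z^\nu u]\le0$. By (ii) this contradicts $x_*>X$, and Eq.~(\ref{crit}) follows.

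For $M=0$ take $U=0$. A mode with $x\ne0$ has $g\ne0$, so if it is unphysical Eq.~(\ref{ids}) forces $\Re x=0$. Together with Eq.~(\ref{tach}) this gives (i). Zero modes have $g=0$ and $f=z^\nu u$, which gives (ii). Combining Eqs.~(\ref{suff}) and (\ref{crit}), we conclude that
\begin{equation}\label{lower}
x_*(M)\ge x_*(0)\qquad\text{for every }M .
\end{equation}

\subsection{The Case of a Single Field}

For one field the allowed region is bounded by one branch of a hyperbola,
\begin{equation}\label{hyp}
\tau_0>-a(X),\qquad [\tau_0+a(X)]\,[\tau_\pi+c(X)]>b(X)^2 .
\end{equation}
This holds for all $\eta$ and $X$, and includes gauge fields ($\eta=0$) and the spin-2 tower ($\eta=1$). For $1\ll X\ll1/\epsilon$ the ratio $b^2/(ac)$ is exponentially small in $X$, and the region approaches the quadrant $\tau_0>-a$, $\tau_\pi>-c$, with
\begin{equation}
a\simeq\frac{K_\eta(\epsilon X)}{\epsilon XK_{1+\eta}(\epsilon X)},\qquad
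c\simeq\frac{I_\eta(X)}{XI_{1+\eta}(X)}=\frac1X+\frac{\eta+\frac12}{X^2}+\dots
\end{equation}
For $|\eta|<1$, expanding $a$ at small $\epsilon X$ reproduces the second condition in Eq.~(\ref{old}). The first condition is relaxed. For example, a gauge field with $\tau_0\ge0$ and $X=10$ is allowed down to $\tau_\pi\simeq-0.105$.

\section{Effects of Spontaneous Symmetry Breaking}

\subsection{Gauge Bosons, and Negative BLKTs of One Chirality}\label{exact}

In two cases Eq.~(\ref{crit}) gives the allowed region exactly in the presence of SSB.

First consider gauge bosons with an IR mass matrix $M_V^2\ge0$ in KK units. Their transverse profiles have norm $N_e[f]$ and obey $-\bar DDf=x^2f$ with $\nu=-\frac12$, together with
\[
Df(\epsilon)=-\epsilon x^2\tau_0f(\epsilon),\qquad Df(1)=(x^2\tau_\pi-M_V^2)f(1).
\]
It follows that $x^2N_e[f]=\|Df\|^2+f(1)^\dagger M_V^2f(1)$. The right side vanishes only for zero modes, which are $z^\nu u$ with $M_V^2u=0$. For all other modes $x^2$ is real and has the sign of the norm. Properties (i) and (ii) thus hold with $U=M_V^2/p^2$, and \emph{the model is allowed if and only if}
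\begin{equation}\label{gauge}
\cK(X)+\big(0\oplus M_V^2/X^2\big)>0 .
\end{equation}

Next consider fermions with $\tau_0^q,\tau_\pi^q\ge0$ and with $\tau^Q_{0,\pi}$ and $Y$ arbitrary. The roles of $Q$ and $q$ may of course be exchanged. Let $\Pi_q=\tau_\pi^q+c_q-b_q(\tau_0^q+a_q)^{-1}b_q$. Then \emph{the model is allowed if and only if}
\begin{equation}\label{oneside}
\cK_Q(X)+\big(0\oplus X^{-2}\,\hat Y\,\Pi_q(X)^{-1}\hat Y^\dagger\big)>0 .
\end{equation}
To see this, note that $\Pi_q(p)$ gives the minimum of $E_p[f_q]$ at fixed $f_q(1)$. Since $N_e[f_q]$ is positive, $\Pi_q$ is positive and $p^2\Pi_q$ is non-decreasing. The trial profile $z^\nu u$ shows that $\Pi_q$ is bounded. Hence $U=\hat Y(p^2\Pi_q)^{-1}\hat Y^\dagger$ meets the assumptions of Section~\ref{noSSB}.

A mode with $x\ne0$ has $N_R>0$, since $f_q=g_Q=0$ would make it vanish. If it is unphysical, Eq.~(\ref{LR}) forces $N_L=-N_R$ and $x=-\bar x$. Eliminating $\hat f_q$ from Eq.~(\ref{tach}) then gives (i). Zero modes have $g=0$ and $f=z^\nu u$ with $Mu=0$, and their $q$ part has non-negative norm. This gives (ii).

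\subsection{Location and Number of the Complex Roots}\label{complex}

When both chiralities have negative BLKTs, $x^2$ can be complex and the imaginary axis no longer suffices. We need two facts about the unphysical modes.

The first is that, \emph{whatever the BLKTs, every unphysical mode obeys}
\begin{equation}\label{wedge}
|\Re x|\le C_1(1+|\Im x|),\qquad C_1=4e(\mu+e)(1+2\|\nu\|).
\end{equation}
Let $\rho=|f|^2+|g|^2$. For $N\le0$, Eq.~(\ref{ids}) gives $2|\Re x|\,\|g\|^2\le\mu\rho(1)$. On $[\frac12,1]$, Eq.~(\ref{bulk}) gives $|\rho'|\le(2|\Im x|+4\|\nu\|)\rho$. So $e^{-1}\le\rho/\rho(1)\le e$ on $[1-l,1]$, where $1/l=2+2|\Im x|+4\|\nu\|$. Let $\chi$ be the tent function of height one on this interval. The real part of Eq.~(\ref{flux}) implies
\[
\Big|\Re x\int\chi\,(|f|^2-|g|^2)\Big|\le\int|\chi'|\,|f|\,|g|\le e\rho(1).
\]
Adding the two estimates, we obtain
\[
|\Re x|\,\frac{l\rho(1)}{2e}\le|\Re x|\int\chi\rho\le(\mu+e)\rho(1),
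\]
which proves Eq.~(\ref{wedge}).

The second fact is a standard consequence of Pontryagin's theorem. Let $\kappa_0$ and $\kappa$ be the numbers of negative eigenvalues of $\tau_0$ and $\tau_\pi$. Then \emph{$\Delta$ has at most $\kappa_0+\kappa$ zeros with $\Im x>0$, counted with multiplicity, and it has exactly that many if and only if no unphysical mode is real.}

Following Ref.~\cite{Fulton}, we adjoin the boundary values to the state. The space $L^2\oplus L^2\oplus\operatorname{ran}T$, with the form $\|f\|^2+\|g\|^2+h^\dagger Th$, has $\kappa_0+\kappa$ negative squares. Equation~(\ref{bc}) reads $\gamma=xT\hat f$, where $\gamma=(g(\epsilon)/\sqrt\epsilon,\,Mf(1)-g(1))$. Let $P_T$ be the orthogonal projector on $\operatorname{ran}T$. On $H^1$ profiles with $\gamma\in\operatorname{ran}T$ define
\[
\mathcal A\,(f,g,P_T\hat f)=(\bar Dg,\,-Df,\,T^{-1}\gamma).
\]
This operator is densely defined. It is symmetric, since its expectation value $f(1)^\dagger Mf(1)-2\Re\int g^\dagger Df$ is real. Variation of constants inverts $\mathcal A-x$ wherever $\Delta(x)\ne0$, so $\mathcal A$ is self-adjoint. Its Jordan chains at $x_0$ are the solutions of Eqs.~(\ref{bulk}) and (\ref{bc}) to finite order in $x-x_0$. They are thus the Jordan chains of the matrix defining $\Delta$, and algebraic multiplicities equal the orders of the zeros of $\Delta$.

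The root vectors with $\Im x>0$ span a subspace on which the form vanishes, and which is orthogonal to every eigenvector with real $x$. A non-positive subspace has dimension at most $\kappa_0+\kappa$. This proves the bound, and makes it strict if a real unphysical mode exists. Pontryagin's theorem \cite{Pontryagin} states that a self-adjoint operator in a space with $k$ negative squares has a $k$-dimensional non-positive invariant subspace whose eigenvalues satisfy $\Im x\ge0$. If no unphysical mode is real, those eigenvalues all have $\Im x>0$, and the bound is attained.

\subsection{Separation of the Two Branes}\label{separate}

We now attach one scale to each brane. The matrix $a(p)$ falls from $+\infty$ to $0$, and its variational definition gives $a'(p)<0$. So $\det[\tau_0+a(p)]$ has exactly $\kappa_0$ positive zeros $p_j$, counted with multiplicity. Let $x_{UV}=\min p_j$. Then
\begin{equation}\label{UV}
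x_{UV}>X\quad\Longleftrightarrow\quad\tau_0+a(X)>0 .
\end{equation}

On the IR brane define the $n\times n$ matrix
\begin{equation}\label{L}
L(x)=i+x\tau_\pi-M .
\end{equation}
If $L(\xi)u=0$ with $|u|=1$, then $\xi\,u^\dagger\tau_\pi u=u^\dagger Mu-i$. So $\xi$ is not real, and $|\Re\xi|\le\mu|\Im\xi|$. The degree of $\det L$ is the rank of $\tau_\pi$ for every $M$, because the compression of $i-M$ to $\ker\tau_\pi$ is invertible. Deforming $M$ to zero then shows that exactly $\kappa$ roots $\xi_j$ lie in the upper half-plane. Let $x_{IR}=\min|\xi_j|$. An empty minimum is taken to be infinite.

Put $y=\min(x_{UV},x_{IR})$. We will prove that \emph{$x_*$ is infinite exactly when $y$ is, and that otherwise}
\begin{equation}\label{sep}
|x_*-y|\le C\,(1+y)^{1-1/r}.
\end{equation}
Here $r=\max(\kappa,1)$ in general, and $r=1$ if $\tau_\pi$ commutes with $M$. In this section all constants are positive and depend only on $n$, $\mu$ and $\|\nu\|$.

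\subsubsection{Choice of Contour}

Let $\Sigma$ be the sector $|\Re x|\le3C_1\Im x$. By Eq.~(\ref{wedge}), an unphysical mode with $|x|>2C_1+1$ is not real, and lies in the interior of $\Sigma$ or of $-\Sigma$.

Set $\delta=(C_2/R)^{1/r}$, with $C_2\ge1$ to be fixed below. Call $R$ \emph{admissible} if $R\ge R_0$ and no $p_j$ or $|\xi_j|$ lies within $\delta R$ of $R$. The constant $R_0>2C_1+1$ is chosen large after $C_2$, so that in particular $\delta\le1/2$. Let $\Gamma$ be the boundary of $\Sigma\cap\{R\le|x|\le R'\}$. Here $R'$ is more than twice $R$, every $p_j$ and $|\xi_j|$, and the modulus of every non-real zero of $\Delta$.

The edges of $\Sigma$ are separated by a fixed angle from the points $ip_j$ and $\xi_j$. For admissible $R$ and $x\in\Gamma$ we therefore have
\begin{equation}\label{dist}
|x-\xi_j|\ge\delta\,(|x|+|\xi_j|)/C,\qquad |x-ip_j|\ge\delta|x|/C .
\end{equation}
The roots of $\det L$ in the lower half-plane obey the first bound without the factor $\delta$.

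\subsubsection{The Bulk Response}

Let $m(x)=G(1,x)F(1,x)^{-1}$. We claim that it exists on $\Gamma$ and that
\begin{equation}\label{m}
\|m(x)-i\|\le C/|x| .
\end{equation}
The proof uses the odd profiles, for which the BLKT becomes an ordinary Robin condition (compare Ref.~\cite{BBW}). The operator
\[
H=-D\bar D=-\partial_z^2+\frac{\nu(\nu+1)}{z^2},\qquad g(\epsilon)=\epsilon\tau_0\bar Dg(\epsilon),\qquad\bar Dg(1)=0,
\]
is self-adjoint in $L^2$ for every Hermitian $\tau_0$. For $x\ne0$, it has the eigenvalue $x^2$ exactly when $F(1,x)$ is singular. The first row of Eq.~(\ref{tach}) gives
\begin{equation}\label{F}
F(1,ip)=\sqrt\epsilon\;b(p)^{-1}[\tau_0+a(p)].
\end{equation}
So the zeros of $\det F(1,x)$ in the upper half-plane are the $ip_j$, and the spectrum of $H$ lies in $[0,\infty)\cup\{-p_j^2\}$. By Eq.~(\ref{dist}), $\|(H-x^2)^{-1}\|\le C/(\delta|x|^2)$ on $\Gamma$.

Fix a unit vector $u$. Then $m(x)u=g(1)$, where $g$ solves $-D\bar Dg=x^2g$ with the UV condition and with $\bar Dg(1)=xu$. Compare it with
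\[
g_0(z)=\chi_0(z)\,e^{ix(1-z)}\,x(\nu-ix)^{-1}u,
\]
where $\chi_0$ is a fixed smooth function equal to $0$ for $z\le\frac34$ and to $1$ for $z\ge\frac78$. This obeys the same boundary conditions, and $g_0(1)=iu+O(1/|x|)$. Since $\Im x\ge|x|/C$ on $\Gamma$, we have $\|(D\bar D+x^2)g_0\|\le C|x|^{-1/2}$.

The difference $w=g-g_0$ lies in the domain of $H$, so $\|w\|\le C\delta^{-1}|x|^{-5/2}$. Its differential equation then gives $\|w''\|_{L^2[1/2,1]}\le C\delta^{-1}|x|^{-1/2}$. The Sobolev inequality on an interval of length $1/|x|$ yields
\[
|w(1)|\le C\big(|x|^{1/2}\|w\|+|x|^{-3/2}\|w''\|_{L^2[1/2,1]}\big)\le \frac{C}{\delta|x|^2}.
\]
As $\delta|x|\ge1$, Eq.~(\ref{m}) follows.

\subsubsection{Counting the Roots}

We also need a bound on $L^{-1}$ that is uniform in $\tau_\pi$. Let $s=|x|$. Since $L(s)-i$ is Hermitian, $\|L(s)^{-1}\|\le1$. The matrix
\[
V=L(s)^{-1}L(x)=\frac xs+\Big(1-\frac xs\Big)L(s)^{-1}(i-M)
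\]
has norm at most $1+2\sqrt{1+\mu^2}$. Its determinant is the product of $(x-\xi)/(s-\xi)$ over all roots of $\det L$, so Eq.~(\ref{dist}) gives $|\det V|\ge\delta^\kappa/C$. Using $\|V^{-1}\|\le\|V\|^{n-1}/|\det V|$, we find on $\Gamma$
\begin{equation}
\|L(x)^{-1}\|\le C\delta^{-r}.
\end{equation}
If $\tau_\pi$ and $M$ commute, the same argument applied to each joint eigenvector gives $r=1$.

It follows that $\|L^{-1}(m-i)\|\le C/C_2$ on $\Gamma$, with $C$ independent of $C_2$. We fix $C_2$ so that this is less than one. Then $\det(L+m-i)$ and $\det L$ have the same winding number around $\Gamma$. Since
\[
\Delta(x)=\det F(1,x)\,\det[L(x)+m(x)-i],
\]
the number of zeros of $\Delta$ with $\Im x>0$ and $|x|>R$ is $\#\{p_j>R\}+\#\{|\xi_j|>R\}$. This equals $\kappa_0+\kappa$ exactly when $y>R$.

If $y>R$, Section~\ref{complex} shows that there are no other zeros in the upper half-plane and no real unphysical modes, so $x_*>R$. If $x_*>R$, Eq.~(\ref{wedge}) excludes real unphysical modes altogether. There are then $\kappa_0+\kappa$ zeros in the upper half-plane, all with $|x|>R$, so $y>R$. Thus for every admissible $R$,
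\begin{equation}
x_*>R\quad\Longleftrightarrow\quad y>R .
\end{equation}

If $y=\infty$, every $R\ge R_0$ is admissible and $x_*=\infty$. For large finite $y$, the value $R=y-2C_2^{1/r}y^{1-1/r}$ is admissible and bounds $x_*$ from below. For bounded $y$ the lower bound is trivial. Finally, there are at most $2n$ numbers $p_j$ and $|\xi_j|$ to avoid, so an admissible $R$ exists between $y'=\max(y,R_0)$ and $y'+Cy'^{\,1-1/r}$. This bounds $x_*$ from above and proves Eq.~(\ref{sep}).

In summary, up to the error in Eq.~(\ref{sep}), SSB leaves the UV condition unchanged and enters the IR condition only through the matrix $L$.

\subsection{The Largest Possible Effect of SSB}\label{largest}

Let $-t<0$ be the lowest eigenvalue of $\tau_\pi$, so that $x_{IR}=1/t$ when $M=0$. We will show that
\begin{equation}\label{IRbound}
x_{IR}\le B_\kappa(\mu)/t,
\end{equation}
and that \emph{equality is attained with $\lceil\kappa/2\rceil$ generations.} Write
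\[
\theta=\arctan\mu,\qquad\psi=\frac\pi2-\theta,\qquad s_\kappa=\frac{B_\kappa}{1+\mu^2}.
\]

\subsubsection{A Matrix Inequality}

Suppose that $\Omega$ is a $\kappa\times\kappa$ matrix with eigenvalues $\omega_j$, and that $u^\dagger\Omega u$ always lies in the closed sector $|\arg|\le\theta$. We claim that
\begin{equation}\label{lemma}
\Re\,u^\dagger\Omega u\le s_\kappa\,|u|^2\max_j\Re\omega_j .
\end{equation}
As $\theta\to\pi/2$ the constant tends to $\kappa$, as in Fej\'er's inequality \cite{Fejer}. Its slope at $\theta=0$ is the cotangent sum in the inequalities of Szeg\H{o} \cite{Fejer} and of Kahan and Pokrzywa \cite{Kahan}. The polynomial step of the proof is a maximal-range problem in the sense of Ref.~\cite{CR}, and we claim no priority for that step.

Choose an orthonormal basis in which $\Omega$ is upper triangular, and set
\[
P(\zeta)=\sum_{k\le l}\bar u_k\Omega_{kl}u_l\,\zeta^{l-k}.
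\]
This has degree at most $\kappa-1$, with $P(1)=u^\dagger\Omega u$ and $P(0)=\sum|u_j|^2\omega_j$. For $|\zeta|=1$ it is the value of the form on the vector $(\zeta^lu_l)$, so $\Re[e^{\pm i\psi}P(\zeta)]\ge0$.

For angles $0<t_1<\dots<t_h<\pi$ let $W(\zeta)=\prod_j(\zeta^2-2\zeta\cos t_j+1)$. Differentiating $W(e^{i\varphi})=e^{ih\varphi}\prod_j(2\cos\varphi-2\cos t_j)$ shows that
\begin{equation}\label{phase}
\frac1{\zeta W'(\zeta)}\bigg|_{\zeta=e^{it_j}}=i\,(-1)^je^{-iht_j}\times(\text{a positive number}).
\end{equation}
Take $h=\lfloor\kappa/2\rfloor$ and $t_j=\alpha_j\equiv[(2j-1)\pi+2\theta]/\kappa$. The function
\[
\frac{P(\zeta)\,(\zeta+1)^{2h+1-\kappa}}{\zeta(\zeta-1)W(\zeta)}
\]
is $O(\zeta^{-2})$ at infinity, so its residues sum to zero. The residues at $0$ and $1$ are $-P(0)$ and $P(1)/s_\kappa$. By Eq.~(\ref{phase}), the residue at $e^{i\alpha_j}$ is $P(e^{i\alpha_j})$ times a positive multiple of $(-1)^je^{-i\kappa\alpha_j/2}=e^{i\psi}$. The weight at $e^{-i\alpha_j}$ is the complex conjugate. Thus, with $\gamma_j>0$,
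\begin{equation}\label{quad}
s_\kappa P(0)=P(1)+\sum_j\gamma_j\left[e^{i\psi}P(e^{i\alpha_j})+e^{-i\psi}P(e^{-i\alpha_j})\right].
\end{equation}
The real part of this identity proves Eq.~(\ref{lemma}).

\subsubsection{The Upper Bound}

Let $S=-\tau_\pi$ and $\Omega=(1+iM)^{-1}S$, so that $L(\xi)=(i-M)(1+i\xi\Omega)$. The roots $\xi_j$ correspond to the eigenvalues $\omega_j=i/\xi_j$ of $\Omega$ with positive real part. Let $\mathcal V$ be their generalized eigenspace, which has dimension $\kappa$. For any $u$, the number
\begin{equation}\label{form}
u^\dagger S\Omega u=(Su)^\dagger(1+iM)^{-1}(Su)
\end{equation}
lies in the sector $|\arg|\le\theta$ and has real part at least $|Su|^2/(1+\mu^2)$.

For nonzero $u\in\mathcal V$, the vector $e^{-s\Omega}u$ tends to zero as $s\to\infty$. Its $S$-norm strictly decreases along the way, by Eq.~(\ref{form}). Hence $u^\dagger Su>0$, and $S$ defines an inner product on $\mathcal V$. Equation~(\ref{lemma}) applies to $\Omega|_{\mathcal V}$ in that inner product.

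The matrix $S$ has $\kappa$ positive eigenvalues, the largest being $t$. Choose $u\in\mathcal V$ orthogonal to the eigenvectors of the other $\kappa-1$, with $u^\dagger Su=1$. Then $u^\dagger S(S-t)u\ge0$, that is, $|Su|^2\ge t$. Therefore
\[
\frac t{1+\mu^2}\le\Re\,u^\dagger S\Omega u\le s_\kappa\max_j|\omega_j|=\frac{s_\kappa}{x_{IR}},
\]
which is Eq.~(\ref{IRbound}).

Since $x_{UV}$ does not depend on $M$ and $B_\kappa\ge1$, we have $y(M)\le B_\kappa\,y(0)$. Applying Eq.~(\ref{sep}) at $M$ and at $0$ gives the second inequality in Eq.~(\ref{main}).

\subsubsection{Flavor Matrices That Attain the Bound}

Let $\mu>0$, $h'=\lceil\kappa/2\rceil$ and $\beta_m=[(2m-1)\pi-2\theta]/\kappa$ for $1\le m\le h'$, and form $W$ from these angles. For $1\le k\le\kappa-1$, the residues of $\zeta^{k-1}(\zeta+1)^{2h'-\kappa}/W(\zeta)$ sum to zero. By Eq.~(\ref{phase}) the residue at $e^{i\beta_m}$ is $-i\,w_me^{-i\psi}e^{ik\beta_m}$, with $w_m>0$ independent of $k$. It follows that $e^{-i\psi}\sum_mw_me^{ik\beta_m}$ is real.

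Rescale the weights so that $\sum w_m=\cos\psi$, and define $\kappa\times\kappa$ matrices
\begin{equation}
Z_{kl}=\sum_mw_me^{i(l-k)\beta_m},\qquad
(\Omega_0)_{kl}=\begin{cases}2e^{-i\psi}Z_{kl},&l>k,\\1,&l=k,\\0,&l<k.\end{cases}
\end{equation}
Then $\Omega_0$ is real and all its eigenvalues equal one. Write $\Omega_0=\Omega_1+i\Omega_2$ with $\Omega_{1,2}$ Hermitian. The Hermitian parts of $e^{\pm i\psi}\Omega_0$ are
\begin{equation}\label{Z}
\sin\theta\,\Omega_1-\cos\theta\,\Omega_2=Z\ge0,\qquad
\sin\theta\,\Omega_1+\cos\theta\,\Omega_2=\bar Z\ge0,
\end{equation}
and each has rank $h'$. The vectors $(e^{\pm il\beta_m})_l$ span $\mathbb C^\kappa$, so $\Omega_1>0$.

Because $\alpha_j+\beta_m=2\pi(j+m-1)/\kappa$, the matrix $Z$ annihilates each vector $(e^{il\alpha_j})_l$. For $u=(1,\dots,1)$ the sum in Eq.~(\ref{quad}) therefore has zero real part. Thus $\Omega_0$ saturates Eq.~(\ref{lemma}), and the largest eigenvalue of $\Omega_1$ is $s_\kappa$. Now set
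\begin{equation}\label{extremal}
\tau_\pi=-(1+\mu^2)\,\Omega_1,\qquad M=-\Omega_1^{-1/2}\,\Omega_2\,\Omega_1^{-1/2}.
\end{equation}
By Eq.~(\ref{Z}), $M$ has the eigenvalues $\mu$ and $-\mu$, each $\lfloor\kappa/2\rfloor$ times.

Let $J$ reverse the order of the basis. Since $J\Omega_0J=\Omega_0^\dagger$, the matrix $J$ commutes with $\tau_\pi$ and anticommutes with $M$. We may therefore take the $Q$ fields to have $J=1$ and the $q$ fields to have $J=-1$, which gives the block structure of Section~\ref{frame}. For odd $\kappa$, $M$ has one null vector, and it is of type $Q$. We then add one $q$ field with no BLKT and couple it to that vector with strength $\mu$.

In both cases $M^2=\mu^2$, so $(1+iM)^{-1}=(1-iM)/(1+\mu^2)$. Hence $S^{1/2}(1+iM)^{-1}S^{1/2}=\Omega_0$, bordered by zeros for odd $\kappa$. This gives $x_{IR}=1$ and $t=B_\kappa$, which is equality in Eq.~(\ref{IRbound}).

Finally, multiply this $\tau_\pi$ by a factor tending to zero from above, and take any bulk masses and any $\tau_0\ge0$. Equation~(\ref{sep}) then gives $x_*(M)/x_*(0)\to B_\kappa(\mu)$ in the full warped model. The coefficient in Eq.~(\ref{main}) is therefore optimal.

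\subsection{The Case of One Generation}\label{onegen}

For one generation we can give the whole IR region. With $\xi=iX/\omega$, the equation $\det L=0$ becomes
\[
(\omega+X\tau_\pi^Q)(\omega+X\tau_\pi^q)+\mu^2\omega^2=0,
\]
and $x_{IR}>X$ means that every root with $\Re\omega>0$ has $|\omega|<1$. If exactly one BLKT is negative there is one such root. It is real, and it lies below one when the quadratic is positive at $\omega=1$. If both are negative, both roots have $\Re\omega>0$, and their product must also be less than one. Hence $x_{IR}>X$ if and only if
\begin{equation}\label{one}
(1+X\tau_\pi^Q)(1+X\tau_\pi^q)+\mu^2>0
\quad\text{and, if }\tau_\pi^Q,\tau_\pi^q<0,\quad
X^2\tau_\pi^Q\tau_\pi^q<1+\mu^2 .
\end{equation}

The model of Ref.~\cite{WHR} has $\tau_\pi^Q=\tau_\pi^q$, so $r=1$ in Eq.~(\ref{sep}). Provided $x_{UV}>X+C$, the edge of its allowed region lies at
\begin{equation}\label{universal}
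\tau_\pi=-\frac{\sqrt{1+\mu^2}}{X}+O(X^{-2})
\end{equation}
for any fixed bulk masses and any fixed $\mu$, however large.

\section{Summary}\label{summary}

Without SSB, the RS spectrum is free of ghosts, tachyons and complex masses up to the cutoff $X$ if and only if $\cK(X)>0$. For one field this is Eq.~(\ref{hyp}). Every such point remains allowed for every Yukawa matrix. With SSB the region is given by Eq.~(\ref{gauge}) for gauge bosons, and by Eq.~(\ref{oneside}) for fermions whose negative BLKTs involve one chirality. These statements are exact at every cutoff.

For general fermions the allowed region is $\tau_0+a(X)>0$ together with $x_{IR}>X$, up to a relative shift of order $X^{-1/r}$ in the cutoff. Every allowed point therefore satisfies
\begin{equation}
\tau_\pi\ \ge\ -\frac{B_\kappa(\mu)}{X}\left[1+O(X^{-1/r})\right],
\end{equation}
and no smaller coefficient will do. Since $s_\kappa$ is the best constant in Eq.~(\ref{lemma}), it is non-decreasing in $\kappa$. With $\theta=\arctan\mu$, the extreme values for one and three generations are then
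\begin{equation}
B_2=(1+\mu^2)(1+\sin\theta),\qquad
B_6=(1+\mu^2)\Big(1+\sin\frac\theta3\Big)\Big(1+2\sin\frac\theta3\Big)^2 .
\end{equation}
For small $\mu$ these are $1+\mu$ and $1+\frac53\mu$. Non-universal BLKTs can thus move the boundary at first order in $v/M_{KK}$, while the shift in Eq.~(\ref{universal}) is of second order. At fixed Yukawa norm and large cutoff, no flavor structure can rescue a negative IR term of order one. This establishes the qualitative conclusion of Ref.~\cite{WHR} beyond perturbation theory.

Our results concern the tree-level spectrum with a brane Higgs. We have not evaluated the constant in Eq.~(\ref{sep}), so at a low cutoff the exact criteria should be used. For gravitons, the absence of a radion ghost is a separate condition \cite{radion} that must be imposed in addition.

\end{document}
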